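# Emergence of flatons below the four-kink energy in the cubic–quintic Gardner equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the domain of attraction of flatons, the flat-top solitons of the non-integrable equation $u_t+(4u^3-3u^5)_x+u_{xxx}=0$. We prove that every $H^1$ solution whose energy is below that of four kinks, and whose mass is large enough, converges locally to a single flaton. The flaton carries all but an explicitly bounded part of the mass. The data need not be close to a flaton, and the energy threshold is sharp. In particular, a wide flaton survives a collision with a soliton of any given speed and loses no mass in it.

## 1. Introduction

Rosenau and Oron [1] gave the name flatons to the wide, flat-top solitons of Gardner-like equations. We ask which initial data produce one in their non-integrable example

$$G_1^1(3,5):\qquad u_t+(4u^3-3u^5)_x+u_{xxx}=0. \tag{1}$$

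With $h(u)=u-u^3$, solutions in $H^1(\mathbb R)$ conserve the mass and the energy

$$M=\int u^2\,dx,\qquad E=\frac12\int\big(u_x^2+h(u)^2\big)\,dx. \tag{2}$$

The solitons are $\pm Q_m(x-\lambda t)$, where $m>0$, $\lambda=\tanh^2m$ and

$$Q_m(x)=\frac{\tanh m}{\sqrt{1+\operatorname{sech}m\,\cosh(2x\tanh m)}},\qquad M(Q_m)=m,\quad E(Q_m)=\tfrac12\tanh m. \tag{3}$$

For large $m$ this is a flaton. It is a plateau of height nearly $1$ and width nearly $m$, bounded by a kink and an anti-kink, each of energy nearly $1/4$.

In the simulations of [1], flatons withstood collisions, but their domain of attraction appeared very narrow. For (1), none was seen unless it had been put into the initial data. We prove the following.

**Theorem 1.** *For each $\delta\in(0,\frac12)$ there is $M_\delta$ with the following property. Let $u$ be an $H^1$ solution of (1) with $E\le1-\delta$ and $M\ge M_\delta$. Then there are a sign, a number $m_\infty$ and a $C^1$ function $y(t)$ such that, as $t\to+\infty$,*

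$$\pm u(t,\cdot+y(t))\to Q_{m_\infty}\ \text{ in }H^1_{\rm loc}(\mathbb R),\qquad \dot y(t)\to\tanh^2m_\infty .$$

*Moreover,*

$$0\le M-m_\infty\le\operatorname{artanh}(2E-\tanh m_\infty)\le\operatorname{artanh}(1-\delta). \tag{4}$$

For example, a trapezoid of height $1$ with ramps of length $\ell$ has $E=1/\ell+8\ell/105$. So for $1.1\le\ell\le12$, every sufficiently wide trapezoid produces a flaton.

**Corollary 2.** *Fix $m_2>0$ and let $m_1$ be large enough. If a solution has the mass and energy of an incoming pair $Q_{m_1},\pm Q_{m_2}$, namely $M=m_1+m_2$ and $2E=\tanh m_1+\tanh m_2$, then Theorem 1 applies and $m_\infty\ge m_1$.*

**Sharpness.** We use Martel's theorem [5], as stated for general nonlinearities in [4]. It says that, when the soliton mass increases strictly with the speed, any sum of positive solitons with distinct speeds is approached in $H^1$ by a solution as $t\to-\infty$. By reflection the same holds as $t\to+\infty$.

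Take two solitons of masses $2n$ and $n$. Then $E<1$ and $M=3n$ is arbitrarily large, yet no local limit carries more than $2M/3$. Hence $\delta$ cannot be dropped and the level $1$ cannot be raised. Two-solitons also give equality in the middle inequality of (4).

**Earlier work.** For the integrable Gardner equation, the generation of flat-top solitons was studied by inverse scattering [2]. For non-integrable equations, Martel and Merle [3] proved that each stable soliton attracts a small neighborhood, whose size depends on the soliton. They also proved that a soliton survives a collision with a sufficiently small one and does not slow down [4]. Asymptotic stability of single kinks under a positivity condition is the subject of [8]. Theorem 1 replaces such neighborhoods by the optimal energy range, uniformly in the width. Corollary 2 removes the smallness of the second soliton.

Several of our tools have precedents:

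- The variables $u_x\mp h(u)$ are Bogomolny's. They extend the Miura map used for mKdV kinks in [6,7].
- Virial estimates for a transformed variable are central to [3].
- Tao [10] compared the velocities of two conserved densities.
- Virial weights depending on the cumulative mass appear in [9], for the mass-critical equation.

The main new step here is a rigidity result for time-averaged solutions, valid up to the sharp energy.

Section 2 shows that the solution always has a single plateau and introduces variables that vanish on flatons. Section 3 shows that, below the threshold, only a kink can keep pace with a plateau. Section 4 proves Theorem 1, and Section 5 summarizes.

## 2. The plateau and its walls

From now on we work in the frame of unit speed, where (1) reads

$$u_t=\big(-u_{xx}+W'(u)\big)_x,\qquad W=\tfrac12h^2. \tag{5}$$

Here $Q_m$ has velocity $-\nu$, with $\nu=\operatorname{sech}^2m$. The Cauchy problem is locally well posed in $H^1$, with local smoothing ([11]; see Remark 3 of [3]). It is globally well posed by (2). Identities are computed for smooth solutions and extend by continuous dependence.

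Constants in $\lesssim$ and $O(\cdot)$ depend only on $\delta$, as do the small positive constants denoted by $\gamma$. The symbol $o(1)$ refers to $M\to\infty$.

**Mass labels.** Given $v$, put $s=S(x)=\int_{-\infty}^xv^2$ and regard $\rho=v^2$ as a function of $s$. Then $\int\rho_s^2\,ds=4\int v_x^2\,dx$. For $v\in H^1$ of mass $m$ we have $\rho\in H_0^1(0,m)$, and

$$E(v)=\int_0^m\Big(\tfrac18\rho_s^2+\tfrac12(1-\rho)^2\Big)ds\ \ge\ \tfrac12\tanh m. \tag{6}$$

Indeed, this convex functional is minimized by $\rho=1-\cosh(2s-m)/\cosh m$, which is $Q_m^2$.

**First-order variables.** Let $b_\pm=u_x\mp h(u)$ and $a=\pm h'(u)$. Since $-u_{xx}+W'(u)=-(\partial_x+a)b_\pm$, we have

$$\partial_tb_\pm=\mathcal A_ub_\pm,\qquad \mathcal A_u=(a-\partial_x)\,\partial_x\,(a+\partial_x).$$

For any $w$ and any weight $\Phi$, integration by parts gives

$$\int\Phi w\,\mathcal A_uw=-\int\Phi'\Big[\tfrac32w_x^2+\big(\tfrac12a^2-a_x\big)w^2\Big]+\tfrac12\int\Phi'''w^2. \tag{7}$$

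Here $\frac12a^2-a_x=V(u)\pm6ub_\pm$, where $V(u)=2-\frac32(1-u^2)^2$. Note that $V\ge\frac12$ for $|u|\le\sqrt2$. Thus

$$\partial_t\big(\tfrac12b_\pm^2\big)=\partial_xF_\pm(b_\pm)-\partial_x^3\big(\tfrac12b_\pm^2\big),\qquad F_\pm(w)=\tfrac32w_x^2+V(u)w^2\pm6uw^3. \tag{8}$$

The cubic term has no sign and is not small. It is the main obstacle.

**A single plateau.** Choose $\theta\in(0,\frac14)$ with $4\int_\theta^{1-\theta}h>1-\delta$. The energy density is at least $|h(u)u_x|$. Hence $|u|<\sqrt2$, and $u$ cannot take both values $\pm(1-\theta)$. It takes one of them when $M$ is large, since otherwise $M\lesssim E$. By continuity in time and the symmetry $u\to-u$, we may assume that it always takes the value $1-\theta$.

Let $x_1$ and $x_2$ be the first and last points where $u=1-\theta$. Four crossings of $[\theta,1-\theta]$ cost too much energy, so $u>\theta$ on $[x_1,x_2]$. Elsewhere $|u|<1-\theta$. The bound on $\int W(u)$ then gives

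$$\|u-\mathbf 1_{[x_1,x_2]}\|_{L^2}\lesssim1,\qquad x_2-x_1=M+O(\sqrt M). \tag{9}$$

Testing (8) with $\tanh(x-x_0)$ and absorbing the cubic term by the Gagliardo–Nirenberg inequality gives

$$\int_{t_0}^{t_0+1}\!\!\int_{x_0}^{x_0+1}u_{xx}^2\,dx\,dt\le C_0\qquad\text{for all }t_0,x_0. \tag{10}$$

**Center and width.** Let $k(x)=(1+e^{-2x})^{-1/2}$ be the kink. By (3), on each half-line, $Q_m(x)-k(m/2-|x|)$ and its first derivatives in $(x,m)$ are $O(e^{-(m+|x|)/8})$.

Fix an odd $p\in C_c^\infty(-2,2)$ with $p(z)=z$ on $[-1,1]$. By (9), the function $y\mapsto\int p((x-y)/M)\,u\,dx$ is $O(\sqrt M)$ at the midpoint of $[x_1,x_2]$. Within distance $M/4$ of that point its derivative is $-1+o(1)$. So it has one zero $y(t)$ there, at distance $O(\sqrt M)$ from the midpoint.

Next, $\int p'(x/M)Q_m\,dx=m+O(1)$, with $m$-derivative $1+o(1)$ on $[M/2,3M/2]$. So it equals $\int p'((x-y)/M)\,u\,dx$ for one value $m(t)=M+O(\sqrt M)$. Both $y$ and $m$ are $C^1$, by the implicit function theorem.

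Now measure $x$ from $y(t)$, and write $Q=Q_{m(t)}$ and $\eta=u-Q$. Then $\|\eta\|_{L^2}^2\lesssim\sqrt M$, and

$$\int p(x/M)\,\eta=\int p'(x/M)\,\eta=0, \tag{11}$$

$$\eta_t=(\dot y+\nu)(Q'+\eta_x)-\dot m\,\partial_mQ+\partial_x\big[-\eta_{xx}-\nu\eta+W'(Q+\eta)-W'(Q)\big]. \tag{12}$$

Testing (12) with $p(x/M)$ and then with $p'(x/M)$ gives

$$|\dot y+\nu|+|\dot m|\lesssim M^{-1}\int_{|x|\le2M}|\eta|=o(1). \tag{13}$$

Let $H(u)=\int_0^uh$. For every $z$,

$$\tfrac12\int_{-\infty}^zb_+^2+\tfrac12\int_z^\infty b_-^2=E-2H(u(z)).$$

By (9) we can choose $\pm z\in[M/3,2M/5]$ with $u(z)=1+o(1)$. Since $H(1)=\frac14$,

$$\tfrac12\int_{\pm x\le M/3}b_\pm^2\le\tfrac12-\delta+o(1). \tag{14}$$

**Distance to the flaton.** Put $r_\pm=Q'\mp h(Q)$ and $w_\pm=b_\pm-r_\pm$. From (3),

$$r_+(x)=-r_-(-x)=-\frac{Q^3\,[1+\cosh(m+2x\tanh m)]}{\sinh^2m}.$$

Therefore

$$|\partial_x^i\partial_m^jr_\pm|\lesssim e^{-(m+|x|)/8}\qquad\text{for }\pm x\le2m/5,\quad i+j\le2. \tag{15}$$

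Let $\chi$ be smooth and decreasing, with $\chi(z)+\chi(-z)=1$ and $\chi=0$ for $z\ge\frac14$. Define

$$\omega=\operatorname{sech}(x/M),\qquad\varphi_\pm=\omega\,\chi(\pm x/M),$$

$$D_0=\sum_\pm\int\varphi_\pm w_\pm^2,\qquad D=D_0+\sum_\pm\int\varphi_\pm(\partial_xw_\pm)^2 .$$

**Lemma 3.** *For $M$ large,*

$$\int\omega(\eta^2+\eta_x^2)\lesssim MD_0,\qquad\int_{|x|\le M/3}(\eta^2+\eta_x^2)\lesssim D_0. \tag{16}$$

*Proof.* On $x<0$, let $\tilde Q=Q(\cdot-\sigma_1)$, where $\sigma_1=O(\sqrt M)$ is chosen so that $\tilde Q$ rises through $1-\theta$ at $x_1$. Then $\zeta=u-\tilde Q$ vanishes at $x_1$ and solves

$$\zeta_x=g\zeta+w_++r_+-r_+(\cdot-\sigma_1),\qquad g=\frac{h(u)-h(\tilde Q)}{u-\tilde Q}.$$

The coefficient $g$ is bounded. If $C$ is a large constant, then:

- for $x<x_1-C$, $g$ is close to $1-u^2$, so $g\ge\gamma$;
- for $x_1+C<x<0$, $g$ is close to $-u(1+u)$, so $g\le-\gamma$.

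The propagator therefore decays exponentially in both directions away from $x_1$. Young's inequality and (15) give

$$\int_{x<0}\omega(\zeta^2+\zeta_x^2)\lesssim D_0+e^{-M/5}\sigma_1^2.$$

On $x>0$ the same argument applies, with $x_2$, $w_-$ and a shift $\sigma_2$.

Now insert $\eta=\zeta+Q(\cdot-\sigma_i)-Q$ into (11). The walls lie at $x/M=\pm\frac12+o(1)$, so

$$|\sigma_1+\sigma_2|+|\sigma_1-\sigma_2|\lesssim\sqrt{MD_0}+o(1)\,(|\sigma_1|+|\sigma_2|).$$

Hence $\sigma_1^2+\sigma_2^2\lesssim MD_0$. Finally, the $H^1$ norm of $Q(\cdot-\sigma_i)-Q$ is $O(|\sigma_i|)$ on $\mathbb R$ and $O(e^{-\gamma M}|\sigma_i|)$ on $|x|\le M/3$. ∎

We have $w_--w_+=2(h(Q+\eta)-h(Q))$. On unit intervals, $\int|w|^3\lesssim\|w\|_{L^2}\|w\|_{H^1}^2$. So (16) and (10) imply

$$\sum_\pm\int_{\pm x\le M/3}\omega\big((\partial_xw_\pm)^2+w_\pm^2+|w_\pm|^3\big)\lesssim D,\qquad\int_t^{t+1}D\lesssim M. \tag{17}$$

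## 3. Speeds of non-radiating formations

Let $\mathcal S$ be the set of continuous distributional solutions $U$ of (5) on $\mathbb R^2$ that satisfy $|U|\le\sqrt2$, $E(U(t))\le1$ and (10). By the Arzelà–Ascoli theorem, $\mathcal S$ is compact under locally uniform convergence. Locally, $U_x$ is bounded in $L^\infty_tL^2_x\cap L_t^2H^1_x\subset L^6$. Hence convergence in $\mathcal S$ implies convergence of $U_x$ in $L^3_{\rm loc}(\mathbb R^2)$. The local conservation laws, including (8), hold in $\mathcal S$ by mollification in $x$.

In this section $b=U_x-h(U)$, $F=F_+(b)$ and $B(t)=\frac12\int b^2dx$. Set

$$\mathcal Z=\{U\in\mathcal S: b\equiv0\},$$

$$\mathcal S_\delta=\{U\in\mathcal S:\ U\ge-1+\theta,\ \ B(t)\le\tfrac12-\delta\ \text{ for all }t\}.$$

The integral of a density such as $F$ against a measure on $\mathcal S$ means the integral of its average over the unit square in $(t,x)$.

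**Proposition 4.** *Let $P\ne0$ be a locally finite measure on $\mathcal S\setminus\mathcal Z$, carried by $\mathcal S_\delta$ and invariant under translations in $t$ and $x$. If $\int(b_x^2+b^2+|b|^3)\,dP<\infty$, then $\int F\,dP>0$.*

The proof occupies the rest of this section.

**Three types.** Each $U\in\mathcal S_\delta$ tends to $0$ or $1$ as $x\to\pm\infty$. The limits do not depend on $t$. Indeed, $U(t)-U(0)$ is bounded in $H^{-2}$ for bounded $t$ and has its derivative bounded in $L^2$, so it is bounded in $L^2$.

Since $B=E-[H(U)]_{-\infty}^{+\infty}$, the limits $(1,0)$ would give $B\ge\frac12$. This leaves three types: *bright* $(0,0)$, *wall* $(0,1)$ and *dark* $(1,1)$.

Put $v=U$ for the first two types and $v=1-U$ for the third. Write $W(U)=v^2e(v)$ and $N=-2(ve)'$. Explicitly,

$$\text{bright, wall:}\quad e=\tfrac12(1-v^2)^2,\qquad N=-1+6v^2-5v^4;$$

$$\text{dark:}\quad e=\tfrac12(1-v)^2(2-v)^2,\qquad N=-4+24v-39v^2+24v^3-5v^4 .$$

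In all cases $\partial_t(v^2)+\partial_xj=0$, where $j=(v^2)_{xx}-3v_x^2+v^2N(v)$. A cutoff argument shows that no flux comes from infinity. So $M_U=\int v^2\in(0,\infty]$ is constant, and the mass label satisfies $S_t=-j$.

For $\psi\in C_c^\infty(0,M_U)$, let $Y_\psi=\int x\,\psi(S)\,v^2dx$. Then

$$\dot Y_\psi=\int\psi(S)\,j\,dx=\int\Big[\psi\big(N(v)-\tfrac34\rho_s^2\big)+\tfrac12\psi''\rho^2\Big]ds, \tag{18}$$

which is bounded in time.

**Reduction to a mean velocity.** Choose $\psi_0$ of integral one, depending measurably on $M_U$ only, and put $X=Y_{\psi_0}$. This center moves with $U$ under spatial translations. Hence $P$ is the product of Lebesgue measure in $X(0)$ and a measure $P_0$ on $\{X(0)=0\}$. The measure $P_0$ is invariant under the flow $U\mapsto U(t+\cdot,X(t)+\cdot)$. The $P$-integral of a density is the $P_0$-integral of its integral over $x$.

In particular, for almost every $U$ the flux $F$ is integrable on bounded time strips. By (8), $B$ is then a positive constant for almost all $t$. The invariant sets $\{B>1/n\}$ have finite $P_0$-measure.

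By ergodic decomposition, it suffices to prove $\mathbb E\int F\,dx>0$ for an ergodic probability measure with $\mathbb E\int(b_x^2+b^2+|b|^3)\,dx<\infty$. Under such a measure the type, $M_U$ and $B>0$ are constant.

Let $c=\mathbb E\dot X$. A stationary process with an integrable derivative has mean derivative zero. Apply this to $\int L\tanh((x-X)/L)\,b^2dx$, use (8), and let $L\to\infty$. We obtain

$$\mathbb E\int F\,dx=-cB. \tag{19}$$

It is therefore enough to exclude walls and to show that $c<0$ for the other two types.

The process $Y_\psi-X\int\psi$ is also stationary. Put $R(s)=(\mathbb E\rho^2)^{1/2}$ and $A=\sqrt R$. Then (18) gives, on $(0,M_U)$,

$$\tfrac12(R^2)''=c+\tfrac34\,\mathbb E\rho_s^2-\mathbb EN(v). \tag{20}$$

Thus $R^2\in W^{2,1}_{\rm loc}$, and $R'^2\le\mathbb E\rho_s^2$ by the Cauchy–Schwarz inequality. For a wall, $v\to1$ as $s\to\infty$, and $N(1)=0$. Testing (20) with $\psi(s-n)$ and letting $n\to\infty$ then gives $c=0$. So in all three cases we assume $c\ge0$ and seek a contradiction.

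Let $(s_-,s_+)$ be a component of $\{R>0\}$. Then $R(s_-)=0$, and also $R(s_+)=0$ if $s_+<\infty$. Since $N(0)<0$, (20) makes $R^2$ strictly convex near $s_-$. Hence $R'>0$ just to the right of $s_-$. Let $s_1$ be the first zero of $R'$ in the component, or $s_+$ if there is none.

The quantity

$$K=A\big(\tfrac14R'^2-2e(A)\big)$$

satisfies $\liminf_{s\downarrow s_-}K\ge0$. By (20),

$$K'=A'\Big[c+\tfrac34\big(\mathbb E\rho_s^2-R'^2\big)+N(A)-\mathbb EN(v)\Big]. \tag{21}$$

**(i) Bright formations and walls.** Here $N(A)-\mathbb EN(v)=6(R-\mathbb E\rho)\ge0$. So $K$ is nonnegative and nondecreasing on $(s_-,s_1)$.

If $K$ were positive somewhere on this interval, $R'$ would stay above a positive constant from there on. This is impossible, because $R$ is bounded and vanishes at a finite endpoint. Thus $K\equiv0$, that is, $R'=2|1-R|$. It follows that $R=1-e^{-2(s-s_-)}$ and $s_+=\infty$. This excludes the bright type, whose mass is finite.

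For a wall, (21) now forces $\mathbb E\rho=R$, so $\rho=R$ almost surely on $(s_-,\infty)$. The length $\int ds/\rho$ diverges at $s_-$. Every positive label is reached at a finite $x$, so $s_-=0$. Hence $U$ is a translate of the kink $k$ and $B=0$, a contradiction.

**(ii) Dark formations.** Here $E=B\le\frac12-\delta$, which keeps $U$ away from $0$. Hence $|v|\le1-\gamma$. Also $N(v)\le N(|v|)$ and $e(v)\ge e(|v|)$.

The function $N$ is not concave in $v^4$, so the argument of (i) fails. The next lemma bounds the loss by an excess of energy.

**Lemma 5.** *Let $e,N$ be the dark pair, let $0<A<1$, and put $\kappa=2A^2/[(1-A)(2-A)]$. If $z\in[0,1]$ is a random variable with $\mathbb Ez^4=A^4$, then*

$$\Gamma:=\mathbb Ee(z)-e(A)\ge0,\qquad\mathbb EN(z)-N(A)\le\kappa\Gamma .$$

*Proof.* The second derivative of a function $f$ with respect to $z^4$ has the sign of $zf''-3f'$. For $e$ this expression is $g(z)=18-26z+9z^2$, which is positive on $[0,1]$. So $\Gamma\ge0$ by Jensen's inequality.

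For $f=\kappa e-N$ the expression is $(\kappa+6)g-18(2-z^2)$. The ratio $(2-z^2)/g$ increases, since its derivative has the sign of $52-72z+26z^2>0$. So, as a function of $z^4$, $f$ is convex on an initial interval and concave on the rest of $[0,1]$.

With $\epsilon=1-A$, the height of $f$ at $z=1$ above its tangent at $A^4$ is

$$f(1)-f(A)-f'(A)\frac{1-A^4}{4A^3}=\frac{\epsilon}{2A^3}\big(12\epsilon^5+33\epsilon^4A+24\epsilon^3A^2-14\epsilon^2A^3+2A^5\big).$$

This is positive, because $24\epsilon^3A^2+2A^5\ge3\cdot288^{1/3}\epsilon^2A^3>14\epsilon^2A^3$ by the AM–GM inequality. Hence $A^4$ lies in the convex part, and $f$ is above the tangent there. On the concave part, $f$ is above the tangent at both ends and therefore throughout. Taking expectations gives $\mathbb Ef(z)\ge f(A)$. ∎

Apply the lemma with $z=|v|$ at each label $s$. Let $A_*<1$ be the maximum of $A$ on $(s_-,s_+)$. Since $\frac18R'^2+e(A)\ge A(1-A)(2-A)|A'|$, we have

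$$\tfrac12>E=\mathbb E\int\big(\tfrac18\rho_s^2+e(v)\big)ds\ge\tfrac12\big(1-(1-A_*)^2\big)^2+\int_{s_-}^{s_+}\Gamma\,ds .$$

Hence $\int_{s_-}^{s_+}\Gamma<(1-A_*)^2$. The first rise of $A$ and its last descent occupy disjoint intervals, and (20) is invariant under reflection of $s$. So we may assume that

$$\int_{s_-}^{s_1}\Gamma\,ds<\tfrac12(1-A_*)^2 .$$

Put $A_1=A(s_1)\le A_*$. Then $K(s_1)=-A_1(1-A_1)^2(2-A_1)^2<0$. Let $(s_0,s_1]\subset(s_-,s_1]$ be the maximal interval on which $K<0$, so that $\liminf_{s\downarrow s_0}K\ge0$.

On $(s_0,s_1)$ we have $0<AA'<(1-A)(2-A)$. By (21) and Lemma 5,

$$-K'\le A'\kappa\Gamma\le2A_1\Gamma .$$

Integrating,

$$A_1(1-A_1)^2\le-K(s_1)\le2A_1\int_{s_-}^{s_1}\Gamma<A_1(1-A_*)^2\le A_1(1-A_1)^2 .$$

This contradiction proves Proposition 4. ∎

## 4. Emergence of flatons

We return to the solution $u$ of Section 2 and put $I(t)=\sum_\pm\int\varphi_\pm F_\pm(w_\pm)\,dx$. We do not need a sign for $I$ at each time, only for its time integral.

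**Proposition 6.** *There is $\gamma>0$ such that, for $M$ large, $\int_0^TD\,dt\ge M^2$ implies $\int_0^TI\,dt\ge\gamma\int_0^TD\,dt$.*

*Proof.* Otherwise there are solutions $u_n$ with masses $M_n\to\infty$, and times $T_n$, such that

$$\Delta_n:=\int_0^{T_n}D\ge M_n^2,\qquad\limsup_n\Delta_n^{-1}\int_0^{T_n}I\le0 .$$

We describe the $+$ term, with $w=w_+$ and $b=b_+$. The $-$ term reduces to it by the symmetry $(t,x)\to(-t,-x)$. Write

$$\langle G\rangle_n=\Delta_n^{-1}\int_0^{T_n}\!\!\int\varphi_+G\,dx\,dt .$$

A bounded space-time shift changes $\varphi_+$ by $O(\omega/M_n)$, and only within $x\le M_n/3$. It changes the time interval by $O(1)$. So (17) gives the following property.

$(*)$ *Suppose $|G|$ is bounded by a multiple of $w_x^2+w^2+|w|^3$, or of its average over a fixed square. Then $\langle|G|\rangle_n$ is bounded, and bounded shifts of $G$ change $\langle G\rangle_n$ by $o(1)$.*

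*The limiting measure.* We use the Krylov–Bogolyubov construction. Define a measure $P_n$ on $\mathcal S$ by $P_n(f)=\langle f(U_{t,x})\rangle_n$. Here $U_{t,x}$ is the translate of $u_n$, in the frame of (5), whose origin is at the point $(t,x)$.

On a compact subset of $\mathcal S\setminus\mathcal Z$, the integral of $b^2$ over some fixed square is bounded below. Also $b-w\to0$ uniformly on $x\le M_n/3$, by (15). So $(*)$ applies to every $f\in C_c(\mathcal S\setminus\mathcal Z)$.

A subsequence of $P_n$ therefore converges vaguely on $\mathcal S\setminus\mathcal Z$ to a locally finite, translation-invariant measure $P_+$. By (13), (14) and Fatou's lemma, $P_+$ is carried by $\mathcal S_\delta$.

*The quadratic terms.* The function $\mathfrak n(U)=\sup_{|z|\le1}\big|\int_0^zb(0,x)\,dx\big|$ is continuous on $\mathcal S$ and vanishes on $\mathcal Z$. Choose cutoffs $\beta_j\in C_c(\mathcal S\setminus\mathcal Z)$ that increase from $0$ to $1$, with $\beta_j=1$ on the compact set $\{\mathfrak n\ge1/j\}$.

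Let $q(w)=\frac32w_x^2+Vw^2$. By $(*)$, we may average $\beta_jq(w)$ over the unit square, and by (15) we may replace $w$ by $b$. The result is a lower semicontinuous functional of $U$. Letting $n\to\infty$ and then $j\to\infty$,

$$\liminf_n\langle q(w)\rangle_n\ge\int q(b)\,dP_+ .$$

In the same way $\int|b|^3dP_+<\infty$.

*The cubic term.* The square average of $\beta_jUb^3$ is a continuous, compactly supported functional. Hence $\langle\beta_juw^3\rangle_n\to\int\beta_jUb^3\,dP_+$.

For the remaining part, integrate $w|w|\cdot w$ by parts, using the primitive of the last factor. This gives

$$\int_{x-1}^{x+1}|w|^3\lesssim\sup_{|z|\le1}\Big|\int_x^{x+z}w\Big|\ \|w\|_{H^1(x-1,x+1)}^2 .$$

Where $\beta_j\ne1$, the supremum is at most $2/j$ for large $n$. Summing over unit intervals and using (17), we get $\limsup_n\langle(1-\beta_j)|w|^3\rangle_n\lesssim1/j$. Consequently

$$\langle uw^3\rangle_n\to\int Ub^3\,dP_+ .$$

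*Conclusion.* Let $P_-$ be the measure obtained from the reflected $-$ term. Adding the two contributions gives $\int F\,dP_++\int F\,dP_-\le0$. By Proposition 4, $P_+=P_-=0$. The cubic terms therefore tend to zero. But $V\ge\frac12$, so the quadratic terms add up to at least $\frac12$. This is a contradiction. ∎

**Proof of Theorem 1.** In the centered coordinate, $b=b_\pm$ solves $b_t=\dot y\,b_x+\mathcal A_ub$. Since $Q$ is a traveling wave, $r=r_\pm$ solves $\mathcal A_Qr=\nu r_x$. Hence $w=w_\pm$ satisfies

$$w_t=\dot y\,w_x+\mathcal A_uw+\mathcal R,\qquad\mathcal R=(\dot y+\nu)r_x-\dot m\,\partial_mr+(\mathcal A_u-\mathcal A_Q)r .$$

Let $\Phi(x)$ be supported in $\pm x\le M/4$. By (7),

$$\frac d{dt}\,\frac12\int\Phi w^2=-\int\Phi'\big[F_\pm(w)\pm6urw^2\big]+\frac12\int(\Phi'''-\dot y\,\Phi')w^2+\int\Phi w\mathcal R. \tag{22}$$

We claim that the last term is $O(e^{-M/10}D)$ whenever $|\Phi|+|\Phi'|\lesssim M$. Indeed, $|\dot y+\nu|+|\dot m|\lesssim D_0^{1/2}$ by (13) and (16). Also,

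$$\int\Phi w\,\mathcal A_ur=\int\big[(\Phi w)_x+a\Phi w\big]\big(r_{xx}+ar_x+a_xr\big).$$

Replacing $u$ by $Q$ changes $a$ and $a_x$ by $O(|\eta|+|\eta_x|)$, and $a$ is bounded. Every term in $\int\Phi w\mathcal R$ contains $r$ or one of its derivatives. The claim now follows from (15), (16) and (17).

*Integrated decay.* Take

$$\Phi_+(x)=-\int_x^\infty\varphi_+,\qquad\Phi_-(x)=\int_{-\infty}^x\varphi_-,\qquad J=\frac12\sum_\pm\int\Phi_\pm w_\pm^2 .$$

Then $|J|\lesssim M$, $\Phi_\pm'=\varphi_\pm$ and $|\Phi_\pm'''|\lesssim\omega/M^2$. By (13), (15), (17) and (22),

$$\dot J=-I+o(1)D .$$

If $\int_0^TD\ge M^2$ for some $T$, Proposition 6 gives $\frac\gamma2M^2\le J(0)-J(T)\lesssim M$. This is false for large $M$. Therefore

$$\int_0^\infty D\,dt\le M^2 .$$

*Convergence.* With $\Phi=\varphi_\pm$, (22) and (17) give $|\dot D_0|\lesssim D$. So $D_0$ is integrable and has an integrable derivative, and hence $D_0(t)\to0$. By (16) and (13),

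$$\int\omega(\eta^2+\eta_x^2)\to0,\qquad\dot y+\nu\to0\qquad(t\to\infty).$$

Next, (12) gives

$$\frac d{dt}\,\frac12\int\eta^2=(\dot y+\nu)\int Q'\eta-\dot m\int\eta\,\partial_mQ+\int Q'\big[W'(Q+\eta)-W'(Q)-W''(Q)\eta\big].$$

The right side is $O(MD_0)$, which is integrable. So $\int\eta^2$ has a limit. Since $M=m+2\int Q\eta+\int\eta^2$ and $\int Q\eta\to0$, the parameter $m(t)$ converges to some $m_\infty$, and $\int\eta^2\to M-m_\infty$. Returning to the frame of (1) gives both limits in the theorem.

*The mass left behind.* Local convergence also gives $E-E(Q)-E(\eta)\to0$. Applying (6) to $\eta$, we find

$$\tanh m_\infty+\tanh(M-m_\infty)\le2E. \tag{23}$$

Since $m_\infty=M+O(\sqrt M)$, we have $2E-\tanh m_\infty\le1-\delta$ for large $M$. This proves (4). ∎

**Proof of Corollary 2.** Theorem 1 applies with $\delta=\frac12(1-\tanh m_2)$. The function $m\mapsto\tanh m+\tanh(M-m)$ is strictly decreasing for $m\ge M/2$, and both $m_1$ and $m_\infty$ lie in that range. By (23), its value at $m_\infty$ is at most its value at $m_1$. Hence $m_\infty\ge m_1$. ∎

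## 5. Summary

For $G_1^1(3,5)$, the flatons attract every solution of large enough mass whose energy stays a fixed amount below that of four kinks. Nearly half of the allowed energy may sit in arbitrary disturbances ahead of the plateau, on it, or behind it. At the four-kink level the conclusion fails, because a second plateau can persist.

The mechanism is a comparison of speeds. Below the threshold, bright and dark formations fall behind the plateau on average, and a wall that does not radiate is an exact kink. This agrees with the collisions computed in [1], where flatons emerged intact and the solitons appeared to lose mass. It does not conflict with the difficulty, reported there, of generating flatons from bell-shaped data. The energy of such data grows with their width and soon exceeds the threshold.

The result has three limitations. The bound $M_\delta$ comes from a compactness argument and is not explicit. The convergence is local, so the remainder is controlled only through its mass and energy. Section 3 uses the exponents $(3,5)$, and other exponents, compact flatons and spherical flatons are not covered.

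## References

[1] P. Rosenau, A. Oron, *Flatons: flat-top solitons in extended Gardner equations*, arXiv:2001.09340.

[2] R. Grimshaw, D. Pelinovsky, E. Pelinovsky, A. Slunyaev, *Generation of large-amplitude solitons in the extended Korteweg–de Vries equation*, Chaos 12 (2002) 1070.

[3] Y. Martel, F. Merle, *Asymptotic stability of solitons of the gKdV equations with general nonlinearity*, Math. Ann. 341 (2008) 391; arXiv:0706.1174.

[4] Y. Martel, F. Merle, *Stability of two soliton collision for nonintegrable gKdV equations*, Commun. Math. Phys. 286 (2009) 39; arXiv:0709.2677.

[5] Y. Martel, *Asymptotic N-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations*, Amer. J. Math. 127 (2005) 1103, Theorem 1 and Remark 2.

[6] F. Merle, L. Vega, *$L^2$ stability of solitons for KdV equation*, Int. Math. Res. Not. (2003) 735.

[7] C. Muñoz, *The Gardner equation and the stability of multi-kink solutions of the mKdV equation*, arXiv:1106.0648.

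[8] *Kinks of generalized Korteweg–de Vries equations: asymptotic stability under a positivity condition*, arXiv:2612.23493.

[9] *Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation*, arXiv:2612.38846.

[10] T. Tao, *Two remarks on the generalised Korteweg–de Vries equation*, Discrete Contin. Dyn. Syst. 18 (2007) 1.

[11] C. E. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993) 527.
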